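# Algebraic spacelike Zoll Einstein–Weyl spaces: density and the number of moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda–Nakata and Honda constructed spacelike Zoll Einstein–Weyl structures on $S^2\times\mathbb R$ from compact minitwistor spaces of genus $g$. Their examples have circle symmetry and $2g-1$ moduli. We construct families with $4g-2$ moduli and finite symmetry. This number is optimal in a natural class containing all the earlier examples. We prove that examples with trivial automorphism group are dense among all conformally compact, globally hyperbolic Einstein–Weyl 3-manifolds. We also show that the earlier examples are conformally compact, and we give a spacelike Zoll example that does not come from the LeBrun–Mason construction.

## 1. Introduction

EW stands for Einstein–Weyl. A Lorentzian EW space is *spacelike Zoll* if its spacelike geodesics are simple closed curves, none multiply covered by its neighbours. A *compact minitwistor space of genus $g$* is a smooth projective surface with a linear system $|H|$ such that $H^2=2g+2$ and some member is a rational curve with exactly $g$ nodes. Such curves form an EW 3-fold [HN1].

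### Known results

* Honda and Nakata [HN2] obtained from Segre quartic surfaces ($g=1$) a one-parameter family of real-analytic spacelike Zoll EW structures on $S^2\times\mathbb R$.
* Honda [Ho] extended this to every genus, with $2g-1$ moduli. In both papers the identity component of the automorphism group is a circle.
* Let $\mathcal D$ be the space of orientation-reversing diffeomorphisms of $\mathbb P^1$, with the $C^\infty$ topology. LeBrun and Mason [LM] attached to each $\psi\in\mathcal D$ an EW space $M_\psi\cong S^2\times\mathbb R$ with scattering map $\psi$. They proved that these are exactly the space-time oriented, conformally compact, globally hyperbolic EW 3-manifolds. Nakata [Na] treated $\psi$ near the standard map. These spaces are spacelike Zoll, but the construction is transcendental and provides no compact minitwistor space.

Both [HN2] and [Ho] leave open whether their examples are among the $M_\psi$. LeBrun and Mason ask whether every spacelike Zoll EW space is.

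### New results

Let $Z=\mathbb P^1\times\mathbb P^1$, with coordinates $(z,w)$, and let $P_\psi\subset Z$ be the graph of $\psi$. It is a totally real sphere. If $\psi$ is real analytic, there is a unique germ $\sigma$ of antiholomorphic involution along $P_\psi$ fixing it pointwise.

**Definition.** A real-analytic $\psi\in\mathcal D$ is *algebraic* if $\sigma=(\overline A,\overline B)$ with $A,B\in\mathbb C(z,w)$. Equivalently, $\bar z$ and $\overline{\psi(z)}$ are rational functions of $z$ and $\psi(z)$. Its *genus* is $g=\deg_wA-1$.

**Theorem 1.** *Let $\psi$ be algebraic of genus $g\ge1$. Then $M_\psi$ is real analytic, spacelike Zoll, and not isomorphic to de Sitter space. There are a compact minitwistor space $(S,|H|)$ of genus $g$ with a real structure, and a real-analytic immersion $x\mapsto C_x$ of $M_\psi$ into the real part of $|H|$, such that:*

1. *the complement $M^\circ$ of finitely many timelike geodesics is mapped isomorphically onto a connected component of the EW space of real immersed rational curves in $|H|$;*
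2. *for $x$ in a dense open set, $C_x$ has exactly $g$ nodes.*

**Theorem 2 (density).** *The algebraic $\psi$ with $\operatorname{Aut}M_\psi=\{1\}$ are dense in $\mathcal D$.*

A *family with $m$ moduli* is a family of algebraic maps of fixed genus, parametrized by an $m$-manifold, such that the coefficients of $A,B$ vary smoothly and each isomorphism class of EW spaces occurs at most countably often.

**Theorem 3 (moduli).** *For every $g\ge1$ there is an explicit family of genus $g$ with $4g-2$ moduli whose members have finite automorphism groups. No family of algebraic maps of genus $g$ has more moduli. For $g=1$ the minitwistor spaces are Segre quartic surfaces.*

The number $4g-2$ also counts the parameters of certain complex minitwistor spaces in [HN1, §5.1].

Next let $r$ be a real rational function, finite and positive on $[0,\infty]$, with
$$|t\,r'(t)/r(t)|<1\qquad(0<t<\infty).\tag{1}$$
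Define
$$\psi_r(z)=\bar z/r(t),\qquad\text{where } t\in[0,\infty]\text{ solves } t\,r(t)=|z|^2.\tag{2}$$

**Theorem 4 (symmetric case).** *Let $g\geq1$. Up to isomorphism, the spaces $M_\psi$ with $\psi$ algebraic of genus $g$ and infinite automorphism group are exactly the $M_{\psi_r}$ with $\deg r=g$. All the spaces of* [HN2] *and* [Ho] *are of this form, so they are conformally compact and globally hyperbolic. The space of* [HN2] *with parameter $\kappa\in(0,1)$ has scattering map*
$$\psi(z)=\frac{|z|^2-1+\sqrt{(1+|z|^2)^2-4\kappa|z|^2}}{2z}.$$

**Theorem 5.** *There is a real-analytic spacelike Zoll EW structure on $S^2\times\mathbb R$ that is not isomorphic to any $M_\psi$.*

Theorem 5 answers the question of LeBrun and Mason negatively. It does not contradict Nakata's conjecture in [Na], which allows general totally real spheres.

## 2. Disks, conics and automorphisms

A *line* is a fibre of a projection $Z\to\mathbb P^1$, and a *conic* is a curve of bidegree $(1,1)$. Write $P=P_\psi$. We use the following results of [LM].

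**(F1)** We have $H_2(Z,P)\cong\mathbb Z$, and every line has degree one. The space $M_\psi$ consists of the holomorphic disks $D_x$ of degree one with boundary on $P$. Each is embedded and meets $P$ exactly in its boundary. The maps $z$ and $\psi^{-1}\circ w$ send its interior bijectively onto the two sides of a Jordan curve. The disks and the lines together form a compact space in the Gromov topology. Anti-Möbius maps $\psi$ give de Sitter space.

**(F2)** The doubled normal bundle of $D_x$ is $\mathcal O(2)$. The space $T_xM_\psi$ consists of its real sections, and the discriminant defines the conformal structure. Timelike geodesics are families of disks through a fixed interior point. Spacelike geodesics are families through two distinct fixed boundary points.

A *disk space* will mean any EW manifold of embedded disks, with boundaries on a totally real sphere in $Z$, that satisfies (F2).

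**Doubling.** Suppose the sphere is real analytic, with reflection $\sigma$. Let $D$ be an embedded disk meeting it exactly in $\partial D$. Glue a thin neighbourhood of $D$ to its complex conjugate by $\sigma$ near $\partial D$. This gives a complex surface $Y$ with a real structure, which contains the double $\Gamma$ of $D$ as a smooth rational curve.

If $\Gamma$ has normal bundle $\mathcal O(2)$, its deformations form a complex EW 3-fold $V$. The non-null geodesics of $V$ are the families of curves through two given points [Hi]. The real deformations are the doubles of the disks near $D$, so these disks form a real-analytic disk space. A Weyl structure is determined by its null cones and unparametrized geodesics. Hence $M_\psi$ is real analytic whenever $\psi$ is.

**Lemma 2.1** (cf. [LM], [Na]). *Let $M$ be a disk space in which $\operatorname{diam}\partial D_x\to0$ as $x$ leaves compact sets. Then $M$ is spacelike Zoll. This applies to every $M_\psi$.*

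*Proof.* Let $P$ denote the boundary sphere, and consider the projection
$$\{(x,p,p'):\ p,p'\in\partial D_x,\ p\ne p'\}\longrightarrow (P\times P)\setminus\text{diagonal}.$$
It is a submersion, because real sections of $\mathcal O(2)$ take arbitrary real values at two real points. It is proper by hypothesis. So it is a fibre bundle with compact one-dimensional fibres. Their components embed in $M$ and are the spacelike geodesics.

In $M_\psi$, a divergent sequence of disks subconverges to a line. A line meets $P$ in one point, so the boundaries shrink to a point. ∎

The next lemma is the key to Theorem 2. Its use of hyperbolas follows the work of O'Farrell and Preskenis on graphs over the plane [OP].

**Lemma 2.2.** *For every $\psi\in\mathcal D$ there is a smooth conic $C$ disjoint from $P$ such that $P$ is polynomially convex in the affine quadric $X=Z\setminus C$.*

*Proof.* For $p\in P$, rotate the two spheres so that $p=(0,0)$ and
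$$\psi(z)=\alpha z+\beta\bar z+O(|z|^2),\qquad \beta>|\alpha|.$$
The remaining freedom is $(z,w)\mapsto(e^{i\theta}z,e^{-i\theta}w)$. So the meromorphic function $t_p=zw$ depends only on $p$, and it does so smoothly.

By compactness there are $\delta,\varepsilon>0$, independent of $p$, such that on $P$ we have $\operatorname{Re}t_p\ge0$ where $|z|\le\delta$, and $|t_p|\ge\varepsilon$ elsewhere. Thus the smooth conics
$$C_{p,c}=\{t_p=c\},\qquad p\in P,\quad \operatorname{Re}c<0,\quad |c|<\varepsilon,$$
form a connected family, and all of them miss $P$.

They cover $Z\setminus P$. Indeed, given $q\notin P$, let $p_0\in P$ have the same first coordinate as $q$. In the coordinates belonging to $p_0$ we have $q=(0,w_0)$ with $w_0\neq0$. If $w_0=\infty$, then $q$ lies on every $C_{p_0,c}$. Otherwise $p\mapsto t_p(q)$ has a nondegenerate zero at $p_0$, so it takes every small value.

Fix a member $C$ of the family, and let $q\in X\setminus P$. Join $C$ within the family to a conic through $q$. Let $\ell_s$, $0\le s\le1$, be a corresponding path of linear forms on $\mathbb P^3\supset Z$. The functions $f_s=\ell_s/\ell_0\in\mathbb C[X]$ have no zero on $P$, and $f_0=1$.

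Let $\mathfrak A$ be the closure of $\mathbb C[X]$ in $C^0(P)$. If $1/f_s\in\mathfrak A$ and $\sup_P|1-f_{s'}/f_s|<1$, then $1/f_{s'}\in\mathfrak A$ by the geometric series. After finitely many steps we get $1/f_1\in\mathfrak A$. So some $u\in\mathbb C[X]$ satisfies $|1-uf_1|<\frac12$ on $P$. But $1-uf_1$ equals $1$ at $q$, so $q$ is not in the hull of $P$. ∎

Let $G$ be the 12-dimensional Lie group of holomorphic and antiholomorphic automorphisms of $Z$. It has four components. Let $G_\psi$ be the stabilizer of $P_\psi$. The next lemma is in the spirit of [HN2, §5].

**Lemma 2.3.** *Every isomorphism $\varphi$ from $M_\psi$ to a disk space $M'$ is induced by a unique $\Phi\in G$, which carries $P_\psi$ to the boundary sphere of $M'$. In particular, $\operatorname{Aut}M_\psi=G_\psi$.*

*Proof.* The interiors of the disks parametrized by a Cauchy surface map to $Z\setminus P$ by a proper local diffeomorphism. This map is bijective, since $Z\setminus P$ is simply connected. So the disks through a point $q\in Z\setminus P$ form exactly one timelike geodesic $\gamma_q$. Let $\Phi(q)$ be the fixed interior point belonging to the geodesic $\varphi(\gamma_q)$. This defines a smooth map $\Phi:Z\setminus P\to Z$ that takes the interior of $D_x$ onto that of $D'_{\varphi(x)}$.

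For $x\in\gamma_q$, evaluation at $q$ gives an isomorphism
$$T_xM_\psi/T_x\gamma_q\cong T_qZ/T_qD_x.$$
It is conformal: a real quadratic $s(\zeta)$ orthogonal to $\zeta^2+1$ has discriminant $|s(i)|^2$. So $d\Phi$ induces conformal isomorphisms of these quotients. By connectedness, they are all complex linear or all antilinear. The line $T_qD_x$ turns as $x$ moves along $\gamma_q$, because the normal field has a simple zero at $q$. Using two such quotients, we see that $d\Phi$ is invertible and complex linear or antilinear. After conjugating the target, we may assume that $\Phi$ is a local biholomorphism.

Take a smooth conic $C\subset Z\setminus P$. Then $\Phi|_C$ is an immersed rational curve of anticanonical degree $4$. A double cover of a line is ramified, so $\Phi$ maps $C$ isomorphically onto a conic. Hence $\Phi$ is injective on a connected neighbourhood $U$ of $C$. Filtering by the order of vanishing along $C$ gives
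$$h^0(U,\mathcal O(C))\le h^0(\mathcal O_{\mathbb P^1}(2))+h^0(\mathcal O_{\mathbb P^1})=4.$$
So $\Phi$ pulls linear forms on $\mathbb P^3$ back to linear forms. It is therefore the restriction of an automorphism of $Z$. This automorphism maps disks to disks. Their boundaries cover $P$ by the proof of Lemma 2.1, so it maps $P$ to the boundary sphere of $M'$. ∎

**Lemma 2.4.** *If $\psi$ is not anti-Möbius, then $G_\psi$ is compact and has dimension at most one. The set of $\psi$ with $G_\psi=\{1\}$ is open and dense in $\mathcal D$.*

*Proof.* Let $d_1,d_2$ be the dilatations of $\psi$ and $\psi^{-1}$, viewed as functions on the two factors. Neither is constant. Indeed, the value $1$ would make $\psi$ anti-Möbius, and for a larger constant the directions of maximal stretch would give a line field on $S^2$. An element of $G_\psi$ induces Möbius or anti-Möbius maps between factors that match these functions.

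Let $\psi_n\to\psi$ and $\Phi_n\in G_{\psi_n}$. Suppose $\Phi_n$ leaves every compact set. Along a subsequence, the induced maps on one factor then converge to a constant away from one point. This forces $d_1$ or $d_2$ to be constant, a contradiction. So $\Phi_n$ subconverges to an element of $G_\psi$.

In particular, $G_\psi$ is compact. Its identity component embeds in $PSL_2(\mathbb C)$ and is not transitive on $\mathbb P^1$, so it is trivial or a circle. If $G_\psi=\{1\}$, then $G_{\psi_n}$ eventually lies in any given neighbourhood of $1$, so it is eventually trivial. This proves openness.

For density, start with a real-analytic $\psi$ that is not anti-Möbius. Near a point where $d\psi$ does not preserve angles, take a small triangle $T=\{\ell_1,\ell_2,\ell_3\ge0\}$, with $\ell_i$ affine. Choose it scalene but so nearly equilateral that $T$ and $\psi(T)$ have different sets of angles. Add $\epsilon\exp(-1/(\ell_1\ell_2\ell_3))$ to $\psi$ inside $T$.

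The new graph is smooth, and it fails to be analytic exactly over $\partial T$. A symmetry cannot exchange the two factors, because of the angles. So it preserves $T$ and fixes each vertex. It is therefore holomorphic, and hence the identity. ∎

## 3. Proof of Theorem 1

Let $\psi$ be algebraic. Then $\sigma$ is an antiholomorphic birational involution of $Z$. Choose a smooth projective surface $S$ on which $\sigma$ is regular, with a birational morphism $\pi:S\to Z$ that is an isomorphism away from a finite set $\Sigma\subset Z\setminus P$. One such surface is the minimal resolution $S_{\min}$ of the closure in $Z\times Z$ of the graph of $(A,B)$. The sphere $P$ is a component of the real locus of $S$.

**The class $H$.** Let $f,h$ be the classes on $S$ of general lines $z=\text{const}$ and $w=\text{const}$. Let $\bar f,\bar h$ be the classes of their images under $\sigma$. Since $\sigma$ fixes $P$ pointwise, $c\mapsto c-\sigma_*c$ defines a homomorphism $H_2(S,P)\to H_2(S)$.

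In $H_2(Z\setminus\Sigma,P)=H_2(Z,P)$, both kinds of line have the same class as any disk $D_x$ that misses $\Sigma$. Hence for such a disk the curve $D_x\cup\sigma D_x$ has class
$$H:=f+\bar f=h+\bar h.$$
By definition $f\cdot\bar f=g+1$. Writing $K$ for the canonical class, we obtain
$$H^2=2g+2,\qquad H\cdot f=H\cdot h=g+1,\qquad K\cdot H=-4,\qquad p_a(H)=g.\tag{3}$$
It follows that $A$ has bidegree $(g,g+1)$ and $B$ has bidegree $(g+1,g)$. Thus $g=0$ exactly when $\psi$ is anti-Möbius. By (3) and Lemma 2.3, $g$ is an invariant of $M_\psi$. With §2, this proves the first assertion of the theorem.

**The divisors $C_x$.** Fix $x$, and form the double $\Gamma\subset Y$ of $D_x$, with deformations $\Gamma_v$, $v\in V$. Perform the blow-ups of $\pi$ on both halves of $Y$ to get $\widetilde Y\to Y$. The inclusion on one half and $\sigma$ on the other define a real local biholomorphism $\widetilde Y\to S$. (This reverses the modification used in [HN2].)

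Let $C_v$ be the push-forward to $S$ of the total transform of $\Gamma_v$. This is a holomorphic family of divisors. For real $v$,
$$C_v=\pi^*D_v+\sigma(\pi^*D_v),$$
which is independent of the choices. Let $M^\circ$ be the complement of the geodesics $\gamma_q$, $q\in\Sigma$. It is connected and dense. Since $S$ is rational, $C_x\in|H|$ for $x\in M^\circ$, and hence for all $x$. The real-analytic map $x\mapsto C_x$ is an immersion, because every nonzero tangent vector moves the circle $C_x\cap P$ to first order.

**The component.** For $x\in M^\circ$, the curve $C_x$ is the union of two embedded disks. It is an immersed rational curve with at most two branches through any point. For $x\notin M^\circ$, the divisor $C_x$ contains exceptional curves.

Let $\mathcal V$ be the space of real immersed rational curves in $|H|$. By (3) they have normal bundle $\mathcal O(2)$. So $\mathcal V$ is a 3-manifold carrying Hitchin's EW structure, as in [HN1]. By construction, $M^\circ\to\mathcal V$ is a local isomorphism. It is injective: otherwise both halves of some $C_x$ would have degree one, which gives $H\cdot(f+h)=2$ and $g=0$.

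Along any path in $\mathcal V$ starting at $C_x$, follow the half $D_x$ continuously. Its projection to $Z$ remains a disk of degree one with boundary on $P$, say $D_y$. The curve is then contained in $C_y$ and has the same class. So it equals $C_y$, and $y\in M^\circ$. Hence $M^\circ$ is a component of $\mathcal V$.

**The nodes.** Near $x\in M^\circ$, the $v\in V$ for which $C_v$ has two tangent branches form an analytic subset. Suppose it were all of $V$. Over some open set, two preimages of a tangency point would then vary holomorphically. Differentiating shows that every section of $\mathcal O(2)$ takes the same value at these two points, under the identification of the two normal lines. This is impossible.

So the subset is proper, and it meets the real slice in a nowhere dense set. Off this set $C_x$ is nodal, with $p_a(H)=g$ nodes. ∎

## 4. Proof of Theorem 2

Let $P_0$ be the graph of $z\mapsto\bar z$, with reflection $\sigma_0(z,w)=(\bar w,\bar z)$. We move $P_0$ by birational transformations of $Z$. The method is a birational version of Andersén–Lempert theory [AL, FR], in which the conic at infinity changes along the isotopy. The vector fields below are the shears and overshears of [KL].

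Let $X=\{x_1^2+x_2^2+x_3^2=1\}\subset\mathbb C^3$. The complement of any smooth conic in $Z$ is isomorphic to $X$. Any nonzero isotropic linear form $u$ extends to linear coordinates $(u,v,y)$ in which $X=\{uv+y^2=1\}$. Put $\Theta=u\,\partial_y-2y\,\partial_v$. Call a vector field *elementary* if, in some such coordinates, it has the form
$$e\,\Theta,\qquad e=u^k(\lambda+\mu y),\quad k\ge0,\quad\lambda,\mu\in\mathbb C.$$
This field is the velocity at $s=0$ of the polynomial maps
$$F_s(u,v,y)=(u,\ v-2sey-s^2e^2u,\ y+seu).\tag{4}$$
Each $F_s$ maps $X$ into itself. It is birational, because $(u,y)$ are birational coordinates and $y\mapsto(1+s\mu u^{k+1})y+s\lambda u^{k+1}$ is invertible over $\mathbb C(u)$.

**Lemma 4.1.** *Every algebraic vector field $\xi$ on $X$ is a finite sum of elementary fields.*

*Proof.* The ring $\mathbb C[X]$ is the direct sum of the spaces of harmonic polynomials of degrees $k\geq 0$. The $k$-th summand is spanned by the powers $u^k$ of isotropic forms.

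The invariant area form $\omega$ is a constant multiple of $du\wedge dy/u$. Hence $\iota_\Theta\omega$ is a nonzero constant multiple of $du$, and
$$\operatorname{div}(u^ky\,\Theta)=u^{k+1}.$$
By Stokes' theorem, $\operatorname{div}\xi$ has mean zero on the real sphere. So it is a linear combination of powers $u^{k+1}$, and after subtracting elementary fields we may assume $\operatorname{div}\xi=0$.

Now $\iota_\xi\omega$ is a closed algebraic form. Since $X$ is affine and $H^1(X,\mathbb C)=0$, it is the differential of a polynomial. It is therefore a linear combination of forms $u^k\,du$, and these correspond to the fields $u^k\Theta$. ∎

**Lemma 4.2.** *Let $Q\subset X$ be compact and polynomially convex. Let $\xi_s$ be holomorphic vector fields on a neighbourhood of $Q$, depending continuously on $s\in[s_0,s_1]$. Suppose the trajectories starting in a compact set $L$ at time $s_0$ stay in the interior of $Q$ up to time $s_1$. Then the flow from $s_0$ to $s_1$ is a uniform limit on $L$ of birational morphisms $X\to X$.*

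*Proof.* View $\xi_s$ as $\mathbb C^3$-valued. By the Oka–Weil theorem it is a uniform limit on $Q$ of polynomial maps $\eta$. It is then also the limit of the algebraic tangent fields $\eta-(\eta\cdot x)x$. By Gronwall's inequality, we may therefore replace $\xi_s$ by a field that is algebraic and piecewise constant in $s$.

On a time interval of length $\tau$ where the field is constant, write it as a sum of $m$ elementary fields, with maps $F^1_s,\dots,F^m_s$ as in (4). Euler's method shows that
$$\big(F^1_{\tau/n}\circ\dots\circ F^m_{\tau/n}\big)^n$$
converges to the time-$\tau$ flow, uniformly on compact sets where that flow is defined. ∎

*Proof of Theorem 2.* By Lemmas 2.3 and 2.4, it suffices to show that algebraic maps are dense.

Given $\psi\in\mathcal D$, choose a smooth path $\psi_s$ in $\mathcal D$ from $\psi_0(z)=\bar z$ to $\psi_1=\psi$ [Sm]. Regard $\psi_s$ as a map $S^2\to\mathbb R^3$. Truncate its expansion in spherical harmonics at a high degree, independent of $s$, and project radially to $S^2$. The path stays in $\mathcal D$, the map $\psi_0$ is unchanged, and $\psi_1$ changes arbitrarily little.

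The maps $(z,\bar z)\mapsto(z,\psi_s(z))$ now extend to holomorphic maps $J_s$ on a common neighbourhood of $P_0$, smoothly in $s$. Each graph $P_s$ of $\psi_s$ is totally real. So after shrinking the neighbourhood, all the $J_s$ are open embeddings.

Fix $s_*\in[0,1]$. For $s$ near $s_*$, the fields
$$\xi_s=(\partial_sJ_s)\circ J_s^{-1}$$
are holomorphic on a fixed neighbourhood $U$ of $P_{s_*}$. By Lemma 2.2, $P_{s_*}$ is polynomially convex in some $X=Z\setminus C$. It therefore has a compact polynomially convex neighbourhood $Q\subset U\cap X$.

Choose a compact neighbourhood $L$ of $P_0$ and a relatively open interval $I\ni s_*$ with $J_s(L)\subset\operatorname{int}Q$ for all $s\in I$. By Lemma 4.2, for $s<s'$ in $I$, the map $J_{s'}\circ J_s^{-1}$ is a uniform limit on $J_s(L)$ of birational transformations of $Z$ that are regular there.

Subdivide $[0,1]$ into finitely many intervals of this kind and compose the approximations. We obtain birational transformations $F_n$ of $Z$ that are regular on a fixed neighbourhood of $P_0$ and converge uniformly there to $J_1$. By the Cauchy estimates, the convergence is $C^\infty$ on a smaller neighbourhood.

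So for large $n$, the map $F_n$ is biholomorphic near $P_0$, and $F_n(P_0)$ is the graph of a real-analytic $\psi^{(n)}\in\mathcal D$, with $\psi^{(n)}\to\psi_1$. The reflection in this graph is $F_n\sigma_0F_n^{-1}$, which is rational. Hence $\psi^{(n)}$ is algebraic. ∎

## 5. Proof of Theorem 4

From now on put $t=zw$.

### The classification

On the graph of (2) we have $t\in[0,\infty]$ and
$$|z|^2=t\,r(t),\qquad |w|^2=t/r(t).\tag{5}$$
Condition (1) says that both right-hand sides have positive derivative. Together with $0<r(0),r(\infty)<\infty$, this shows that $\psi_r$ is a real-analytic element of $\mathcal D$. Here $A=w\,r(zw)$ and $B=z/r(zw)$. So $\psi_r$ is algebraic of genus $\deg r$. Its graph is invariant under the rotations
$$(z,w)\mapsto(e^{i\theta}z,e^{-i\theta}w).\tag{6}$$

Conversely, let $\psi$ be algebraic of genus $g\ge1$, with $G_\psi$ infinite. By Lemma 2.4, $G_\psi$ contains a circle. After Möbius changes of the coordinates, the circle acts by (6), and $\psi$ fixes $0$ and $\infty$. The reflection commutes with (6). Hence $zA$ and $AB$ are invariant, so they are rational functions of $t$. Write $zA=t\,r(t)$ and $AB=m(t)$.

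The map $t\mapsto\overline{m(t)}$ is an antiholomorphic involution of $\mathbb P^1$. It fixes $t(P)$, which contains $0$ and $\infty$, so it is the reflection in a line through $0$. After rotating $w$, we get $t(P)=[0,\infty]$, and (5) holds on $P$.

Since $d\psi$ is invertible at $0$ and $\infty$, the function $r=|z/w|$ is finite and positive on $[0,\infty]$. Since $|\psi|$ is a function of $|z|$ with positive derivative, (1) holds. Thus $\psi=\psi_r$.

### The earlier examples

After a real Möbius change of the base, the surfaces of [HN2] and [Ho] are
$$\xi\eta=p(t):=t\prod_{i=1}^g(t+\alpha_i)(t+\beta_i),\qquad 0<\alpha_1<\beta_1<\dots<\alpha_g<\beta_g.$$
Here $\xi,\eta$ are fibre coordinates on $\mathcal O(g+1)$, and the real structure is $(\xi,\eta,t)\mapsto(\bar\eta,\bar\xi,\bar t)$. The minimal resolution $S$ is the conic bundle obtained by adding two sections at infinity. The real locus consists of a distinguished sphere over $[0,\infty]$ and $g$ spheres over the intervals $[-\beta_i,-\alpha_i]$.

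The *regular minitwistor lines* of those papers are the irreducible hyperplane sections
$$e^{-i\theta}\xi+e^{i\theta}\eta=2q(t),\qquad q\in\mathbb R[t],\quad\deg q\le g+1,$$
that have a real circle in the distinguished sphere and a node on each other sphere. Each of their EW spaces $W$ consists of a component $W_0$ of the space of regular lines, together with two axes of reducible hyperplane sections.

The regular lines form an open and closed subset of the space $\mathcal V$ of real immersed rational hyperplane sections. Indeed, real nodes persist under deformation. A limit curve has a singular point on each of the $g$ spheres, and these are nodes because $p_a=g$. So $W_0$ is a component of $\mathcal V$.

Factor $p=t\,a\,c$, where $a$ and $c$ each receive one of $t+\alpha_i$, $t+\beta_i$ for every $i$. Put $r=c/a$. For $0<t<\infty$,
$$\Big|\frac{tr'}r\Big|\le\sum_i\Big(\frac t{t+\alpha_i}-\frac t{t+\beta_i}\Big)<1,$$
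since the terms are the lengths of disjoint closed subintervals of $(0,1)$. The formulas
$$z=\xi/a=tc/\eta,\qquad w=\eta/c=ta/\xi$$
define a birational morphism $\pi:S\to Z$. It contracts only the two sections and $2g$ fibre components, onto $(0,\infty)$ and $(\infty,0)$. It carries the distinguished sphere to $P_{\psi_r}$, and the real structure to the reflection in $P_{\psi_r}$.

The divisor $z=0$ consists of one section and one component of each of $g+1$ singular fibres. So $H=f+\bar f$ consists of both sections and $g+1$ fibres, and this is the hyperplane class. Thus §3 applies to $S$.

We claim that $W_0=M^\circ$ for one of these factorizations. Take a curve in $W_0$ whose real circle lies over an interval $J\subset[0,\infty]$ with $0\notin J$; a general curve has this property. Then
$$q^2-p=\delta(t)\prod_i(t-\nu_i)^2,$$
where $\delta$ is a quadratic vanishing at the ends of $J$. Because the zeros of $p$ are simple, $-\beta_i<\nu_i<-\alpha_i$.

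Let $D$ be one half of the normalization. The function $t$ maps its interior biholomorphically onto $\mathbb P^1\setminus J$, and on $D$
$$\xi=e^{i\theta}(q+s),\qquad\eta=e^{-i\theta}(q-s),\qquad s^2=q^2-p.$$
On $[-\beta_i,-\alpha_i]$, the function $s$ is real and changes sign once, while $q^2=p+s^2>0$. At the endpoints $s=\pm q$. So $\xi$ vanishes at one endpoint and $\eta$ at the other. Choose $a$ and $c$ to have these zeros, respectively.

Then $z$ and $w$ are finite on $D$ wherever $t$ is finite. At $t=\infty$ both are $O(t)$ and $zw=t$, so neither vanishes there. Hence $\pi(D)$ meets the two lines through $(0,0)$ exactly once in total, at $t=0$. This intersection number is the degree of $\pi(D)$, because $P\setminus\{(0,0)\}$ is contractible and misses both lines. So $\pi(D)\in M_{\psi_r}$, and as in §3 our curve lies in $M^\circ$. Both $W_0$ and $M^\circ$ are components of $\mathcal V$, so they are equal.

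The two remaining geodesics of $M_{\psi_r}$ consist of the halves of the conics $zw=t_0$, $0<t_0<\infty$. For these, the hyperplane section $C_x$ is that conic together with $2g$ lines. These are the reducible sections forming the axes of $W$. So we have a homeomorphism $M_{\psi_r}\to W$ that is an EW isomorphism off the axes. By continuity it commutes with the exponential maps at nearby points off the axes. It is therefore an isomorphism everywhere.

Finally, the surface of [HN2] is $X_0X_1=\kappa X_2^2-X_3^2$, $X_2^2=X_3^2+X_4^2$. Put $(X_2:X_3:X_4)=(1:\sin\phi:\cos\phi)$ and $\sin\phi_0=\sqrt\kappa$, with $0<\phi_0<\pi/2$. The coordinate
$$t=\cos\phi_0\cdot\frac{\tan(\phi_0/2)+\tan(\phi/2)}{\tan(\phi_0/2)-\tan(\phi/2)}$$
gives $\alpha_1=1-\kappa$ and $\beta_1=1$. Up to exchanging the two factors of $Z$, we get $r=(t+1)/(t+1-\kappa)$. Solving $t\,r(t)=|z|^2$ and using $\psi=t/z$ gives the stated formula. ∎

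## 6. Proof of Theorem 3

Let $r$ satisfy (1) and have degree $g$; examples were given in §5. Rescaling $z$ and $w$ rescales $t$ and $r$ independently. So we may normalize $r=c/a$, where $a,c$ are coprime real polynomials of degree $g$ with
$$a\text{ monic},\qquad a(0)=c(0)=1.\tag{7}$$
The normalized $r$ form an open subset of $\mathbb R^{2g-1}$.

### The family

Let $(a,c)$ vary in a small open set of such pairs. Let $b\in\mathbb C[t]$ be small, with $\deg b\le g-1$. Consider the equation
$$k\,\frac{c(t)-2\operatorname{Re}\big(z\,b(t)\big)}{a(t)}=1,\qquad t=k|z|^2.\tag{8}$$
Its left side is real analytic in $(k,z)\in(0,\infty)\times\mathbb P^1$. At $z=\infty$ this uses $\deg b<g$.

For $b=0$, the $k$-derivative of the left side is $r+tr'>0$, and the solution $k(z)$ satisfies $k\bar z=\psi_r(z)$. By the implicit function theorem, for small $b$ there is a nearby real-analytic solution $k:\mathbb P^1\to(0,\infty)$. Then
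$$\psi_{a,b,c}(z)=k(z)\,\bar z$$
lies in $\mathcal D$.

Let $b^*$ be $b$ with conjugated coefficients. On the graph, $t=zw$ ranges over $[0,\infty]$, and (8) gives $\bar z=A$ and $\bar w=B$, where
$$A=\frac{t\,\big(c(t)-b(t)z\big)}{a(t)z+t\,b^*(t)},\qquad B=\frac tA.\tag{9}$$
At $z=1$ the numerator and denominator of $A$ are coprime in $t$ for $b=0$, and hence for small $b$. So $\psi_{a,b,c}$ is algebraic of genus $g$.

Impose $b(0)>0$. This leaves $(2g-1)+(2g-1)=4g-2$ real parameters.

Viewed as a Möbius function of $z$ over $\mathbb C(t)$, the function $A$ determines $(a,b,c)$ up to a common factor. Since $a,c$ are coprime, that factor is constant.

Suppose $(z,w)\mapsto(\lambda z,\mu w)$ carries one graph of the family to another. Then $\rho=\lambda\mu$ is positive, and up to a common constant the two triples are related by
$$(a,b,c)\longmapsto\big(|\lambda|^2a(\rho t),\ \rho\lambda\, b(\rho t),\ \rho\, c(\rho t)\big).$$
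Now (7) gives $|\lambda|^2=\rho=1$, and $b(0)>0$ gives $\lambda=1$. So the transformation is the identity.

Along the conic $zw=t$, the function $A$ tends to $c(t)/b^*(t)$ at $(0,\infty)$, and to $-t\,b(t)/a(t)$ at $(\infty,0)$. Neither limit is constant in $t$. So both points are indeterminacy points of $\sigma$.

Fix a member $\psi$ of the family. Consider the pairs $(\psi',\Phi)$, where $\psi'$ is a member, $\Phi\in G$, and $\Phi(P_{\psi'})=P_\psi$. The map $\Phi$ sends $(0,\infty)$ and $(\infty,0)$ into the finite indeterminacy set of the reflection of $\psi$. Two maps in the same component of $G$ that agree at these two points differ by some $(\lambda z,\mu w)$, so they are equal. Hence there are finitely many such pairs. By Lemma 2.3, $\operatorname{Aut}M_\psi$ is finite, and each isomorphism class occurs finitely often.

### The upper bound

Let $\psi$ be algebraic of genus $g\ge1$. Take $S=S_{\min}$, obtained from $Z$ by $n$ blow-ups.

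A curve $E$ with $H\cdot E=0$ has degree zero on $f,h,\bar f,\bar h$. It is therefore contracted by $S\to Z\times Z$, and by minimality it is not a $(-1)$-curve.

Riemann–Roch and (3) give $h^0(K+H)\ge g\ge1$. If an irreducible curve $E$ had $(K+H)\cdot E<0$, then $E^2<0$ and $K\cdot E<-H\cdot E\le0$. This would make $E$ a $(-1)$-curve with $H\cdot E=0$. So $K+H$ is nef, and
$$0\le(K+H)^2=(8-n)-8+(2g+2),\qquad\text{that is,}\quad n\le2g+2.$$

If $g=1$, then $(K+H)\cdot H=0$, so the Hodge index theorem gives $H=-K$. Then $S$ is a weak del Pezzo surface of degree four, and its image under $|H|$ is a Segre quartic surface.

For every $g\ge1$, the blow-ups are defined over an algebraically closed subfield of $\mathbb C$ of transcendence degree at most $2n$. So are the complete pencils $|\bar f|$ and $|\bar h|$. These determine $A$ and $B$ up to two Möbius transformations. Hence $\tau=(A,B)$ is defined over an algebraically closed field $L\subset\mathbb C$ with
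$$\operatorname{trdeg}_{\mathbb Q}L\le2n+6\le4g+10.$$

The inverse $\tau^{-1}$ is also defined over $L$. Since $\sigma^2=1$, it is $\tau$ with conjugated coefficients. So the real and imaginary parts of the normalized coefficients of $\tau$ lie in $L$. It follows that the coefficient vectors of all algebraic maps of genus $g$ lie in countably many real algebraic sets of dimension at most $4g+10$.

The coefficients determine $\psi$. Indeed, any two graphs meet, and near its graph a reflection has no other fixed points.

Now let $T$ parametrize a family with $m$ moduli. Let $G^0$ be the identity component of $G$, and consider the smooth map from $G^0\times T$ to the coefficient space.

* Suppose some member has finite stabilizer. Then so do the nearby members. Over these the map has countable fibres, so it has rank $12+m$ somewhere. Therefore $m\le4g-2$.
* Otherwise all stabilizers are one-dimensional, and the map has rank at least $11+m$ somewhere. By Theorem 4 and (7), its image lies in the image of a manifold of dimension $11+(2g-1)$. Therefore $m\le2g-1$. ∎

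## 7. Proof of Theorem 5

We allow equality in (1). Take
$$r(t)=\Big(\frac{t+9}{t+1}\Big)^2,\qquad \frac{tr'}{r}=-1+\frac{(t-3)^2}{(t+1)(t+9)}\in[-1,0].$$
Both $tr$ and $t/r$ are strictly increasing, so (2) defines a homeomorphism $\psi_r$. Its graph $P_*$ is the image of $P_0$ under $(z,w)\mapsto(zr^{1/2},wr^{-1/2})$, which is biholomorphic near $P_0$. Thus $P_*$ is a real-analytic totally real sphere.

Since $(tr)'(3)=0$, the projection of $P_*$ to the first factor is not a diffeomorphism. So $P_*$ is not $G$-equivalent to any $P_\psi$. By Lemma 2.3, it suffices to construct a spacelike Zoll disk space, diffeomorphic to $S^2\times\mathbb R$, with boundaries on $P_*$.

**The disks.** Let $\Delta$ be the unit disk, and let $x=(z_0,w_0):\overline\Delta\to Z$ be a de Sitter disk, with boundary on $P_0$. It is half of a real conic. Parametrize it so that $z_0(0)$ is the spherical centre of the round disk $z_0(\Delta)$. On $\partial\Delta$ we have $t=z_0w_0=|z_0|^2$.

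Let $E$ be the zero-free holomorphic function with $|E|^2=r(t)$ on $\partial\Delta$ and $E(0)>0$. It extends analytically across $\partial\Delta$. Put
$$D_x=(z,w)=(z_0E,\ w_0/E).$$
By (5), the boundary of $D_x$ lies on $P_*$. For $0\le s<1$, the function $r^s$ satisfies the inequality (1), so (2) defines $\psi_{r^s}\in\mathcal D$. The disks $(z_0E^s,w_0E^{-s})$ have degree one by homotopy, so they belong to $M_{\psi_{r^s}}$. They converge smoothly to $D_x$ as $s\to1$.

**Each $D_x$ is injective.** The functions $z,w$ are nonconstant. By (F1) and Hurwitz's theorem, they are injective on $\Delta$, and the open sets
$$\Omega=z(\Delta),\qquad\Omega'=\psi_r^{-1}(w(\Delta))$$
are disjoint. In particular, the interior of $D_x$ misses $P_*$. Also $z(\partial\Delta)\subset\overline\Omega\cap\overline{\Omega'}$, so $z(\partial\Delta)$ misses both $\Omega$ and $\Omega'$.

Suppose $z$ takes the same value $p$ at two boundary points. The chord between them maps to a Jordan curve $\gamma\subset\Omega\cup\{p\}$. The two pieces of $\Delta$ cut off by the chord map to opposite sides of $\gamma$. The connected set $\Omega'$ lies on one side. The boundary arc of the piece on the other side then maps into $\gamma\cap\overline{\Omega'}=\{p\}$. This makes $z$ constant, a contradiction.

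**Each $D_x$ is an immersion.** Only boundary points need checking. If $t$ is constant, so is $E$, and the claim is clear. Otherwise $t$ has degree two on the conic, and its only critical points are its minimum and maximum on $\partial\Delta$.

If the minimum is $0$, then $z$ has a simple zero there. If the minimum is positive, then $t$ has just one zero in $\Delta$, so one of $z,w$ has no zero. By (5), the reciprocal of that function attains its maximum modulus at the critical point. Its derivative there is nonzero by the Hopf lemma. The maximum of $t$ is treated in the same way, using $(1/z,1/w)$.

So $D_x$ is embedded. By continuity in $s$, its doubled normal bundle is $\mathcal O(2)$. By §2, the disks near $D_x$ form a real-analytic disk space.

**The topology.** If $D_x=D_y$, then after reparametrization the two functions $E$ differ by a unimodular constant. So $x$ and $y$ differ by a rotation (6). The construction commutes with rotations, so this rotation preserves $D_x$. If $t$ is constant, then $x$ is rotation invariant. If not, then $t$ is injective on $\Delta$, so the rotation fixes $D_x$ pointwise and is trivial. In both cases $x=y$.

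By invariance of domain, the disks $D_x$ form a disk space $M'$ homeomorphic to de Sitter space. Homeomorphic 3-manifolds are diffeomorphic, so $M'\cong S^2\times\mathbb R$.

**The Zoll property.** Let $x$ leave every compact set. Along a subsequence, $z_0|_{\partial\Delta}$ is a constant-speed parametrization of a circle shrinking to a point. Then $\log r(|z_0|^2)$ converges in $C^1(\partial\Delta)$ to a constant, so $E$ converges uniformly to a positive constant. Hence $\operatorname{diam}\partial D_x\to0$, and $M'$ is spacelike Zoll by Lemma 2.1. ∎
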